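\documentclass{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ve}{\varepsilon}
\newcommand{\spa}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\smallskip\noindent\emph{#1.}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Half-flat structures and the homology of the nilradical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C25 (primary), 53C15, 53C30, 17B30 (secondary)}

\begin{abstract}
Freibert and Schulte-Hengesbach determined which indecomposable solvable six-dimensional Lie algebras with five-dimensional nilradical carry a half-flat $\SU(3)$-structure. This article gives a proof of the classification which uses neither computer algebra nor a list of six-dimensional Lie algebras. Apart from one small exceptional class, existence is shown to be equivalent to an eigenvalue condition on the first and second homology of the nilradical.
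\end{abstract}

\maketitle

\section{Introduction}
An $\SU(3)$-structure on a real six-dimensional Lie algebra $\g$ is a pair of forms which can be written as
\begin{equation}\label{eq:model}
\omega=f^{12}+f^{34}+f^{56},\qquad
\rho=\mathrm{Re}\,\big((f^1+if^2)\wedge(f^3+if^4)\wedge(f^5+if^6)\big)
\end{equation}
in some basis of $\g^*$. It is \emph{half-flat} if $\rho$ and $\omega^2$ are closed.

The existence question was answered by Conti \cite{C} for nilpotent Lie algebras, and in \cite{SH} and \cite{FS1} for decomposable ones. Freibert and Schulte-Hengesbach \cite[Theorem 1.2]{FS2} then settled the indecomposable solvable case with five-dimensional nilradical. They start from Mubarakzyanov's list \cite{Mu} as corrected by Shabanskaya, see \cite{ST}. By the count in \cite{FMOU}, it comprises 52 single Lie algebras and 70 families. They subdivide the families by Betti numbers, test an obstruction on each piece by computer, and supply a table of examples. Abelian nilradicals and six further Lie algebras are handled by means of cocalibrated $\mathrm G_2$-structures and results of \cite{F}.

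Here we derive the answer from the nilradical $\n$ instead. Choose $X\in\g\setminus\n$ and put
\[
D=\ad X|_\n,\qquad t=\tr D .
\]
The derivation $D$ is not nilpotent. It is determined by $\g$ up to a non-zero factor and an inner derivation. We call $(\pi,\xi)\in\Lambda^2\n\times\n$ an \emph{admissible pair} if $\pi$ is a cycle and
\[
D[\pi]=t[\pi]\ \text{ in }H_2(\n),\qquad
D[\xi]=t[\xi]\ \text{ in }H_1(\n)=\n/[\n,\n],\qquad
\pi\wedge\pi\wedge\xi\neq0 .
\]
The two homology classes are allowed to be zero. We call $\g$ \emph{exceptional} if $\n$ is three-step nilpotent with two-dimensional centre $K$, and $D$ is invertible and trace-free on each of the planes $K$ and $\n/(K+[\n,\n])$. Neither notion depends on $X$.

\begin{theorem}\label{main}
Let $\g$ be an indecomposable solvable six-dimensional Lie algebra with five-dimensional nilradical. The following are equivalent.
\begin{enumerate}[\rm(i)]
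\item $\g$ admits a half-flat $\SU(3)$-structure.
\item $\g$ has an admissible pair and is not exceptional.
\item $\g$ is isomorphic to one of the Lie algebras $\n\rtimes_D\bR$ in Table \ref{list}.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (iii) is the classification theorem of \cite{FS2}, with the Lie algebras given by their derivations rather than by Mubarakzyanov's labels. The appendix comments on the two notations. The only classification we quote is that of the nine nilpotent Lie algebras of dimension five. For each of them, (ii) imposes a few linear equations on the eigenvalues of $D$, and solving these produces the table.

The necessity of an admissible pair is not new. It is the dual form of the obstruction \cite[Proposition 2.1]{FS2} for the one-form annihilating $\n$, which comes from \cite{FS1} and refines that of \cite{C}. Restricting an $\SU(3)$-structure to an $\SU(2)$-structure on a hypersurface is the method of Conti and Salamon \cite{CS}. Expressing existence as a condition on a derivation follows Freibert's treatment \cite{F} of Abelian ideals of codimension one. What we add is the solution of the obstruction condition by hand, and constructions which turn its solutions into half-flat structures.

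\section{Obstructions and a construction}
\subsection{The half-flat equations on the nilradical}
We extend $D$ to $\Lambda^*\n$ as a derivation and put $A=D-t\cdot\mathrm{id}$ in every degree. The boundary operator is given by
\begin{equation}\label{eq:boundary}
\partial(x\wedge y)=[x,y],\qquad
\partial(x\wedge\theta)=(\ad x)\theta-x\wedge\partial\theta
\qquad(x,y\in\n,\ \theta\in\Lambda^2\n).
\end{equation}
We abbreviate $f_i\wedge f_j$ by $f_{ij}$, and so on. A bivector $\pi$ with $\pi^2\ne0$ lies in $\Lambda^2V$ for a unique hyperplane $V\subset\n$, its \emph{support}. The condition $\pi^2\wedge\xi\neq0$ then says that $\xi\notin V$.

A triple $(\pi,\pi',\pi'')$ in $\Lambda^2V$ is called \emph{positive} if there are a basis $f_1,\dots,f_4$ of $V$ and $\kappa>0$ with
\[
\pi+i\pi'=\kappa\,(f_1+if_2)\wedge(f_3+if_4),\qquad \pi''=f_{12}+f_{34}.
\]

\begin{proposition}\label{reduction}
The Lie algebra $\g$ admits a half-flat $\SU(3)$-structure if and only if, for some choice of $X$, there are a splitting $\n=V\oplus\bR\xi$ and a positive triple in $\Lambda^2V$ such that
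\begin{equation}\label{eq:hf}
\partial\pi=0,\qquad A\pi=-\partial(\xi\wedge\pi'),\qquad A\xi=\partial\pi''.
\end{equation}
In this case, $(\pi,\xi)$ is admissible.
\end{proposition}

\begin{proof}
The equations are homogeneous in $(\pi,\pi')$, so we may take $\kappa=1$. The data then amount to a basis $f_1,\dots,f_4$, $f_5=\xi$, $f_6=X$ of $\g$, and define an $\SU(3)$-structure by \eqref{eq:model}. Every $\SU(3)$-structure arises in this way, because $\SU(3)$ is transitive on the unit sphere.

For a multivector $T$ on $\n$, put $*T=f^{12345}(T,\cdot)$. Then
\[
\rho=*\pi-f^6\wedge *(\xi\wedge\pi'),\qquad \tfrac12\omega^2=*\xi-f^6\wedge *\pi'' .
\]
Cartan's formula gives $d{*T}=d_\n{*T}+f^6\wedge *AT$. As $\n$ is unimodular, it also shows that $d_\n{*T}$ equals $0$, $-{*\partial T}$, $*\partial T$ for $T$ of degree $1$, $2$, $3$, respectively. Hence
\[
d\rho=-{*\partial\pi}+f^6\wedge *\big(A\pi+\partial(\xi\wedge\pi')\big),\qquad
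\tfrac12 d\omega^2=f^6\wedge *(A\xi-\partial\pi''). \qedhere
\]
\end{proof}

\subsection{The exceptional Lie algebras}
There are nine real nilpotent Lie algebras of dimension five, see e.g.\ \cite{dG}. They are $\bR^5$, the Heisenberg algebra $\h_5$ with $[e_1,e_2]=[e_4,e_5]=e_3$, and the Lie algebras $\n_\ve$ with
\[
[e_1,e_2]=e_3,\qquad [e_1,e_3]=\ve_1e_4,\qquad [e_2,e_3]=\ve_2e_5,\qquad [e_1,e_4]=\ve_3e_5,
\]
where $\ve=\ve_1\ve_2\ve_3\in\{000,001,100,110,101,011,111\}$. A basis with these brackets is called \emph{standard}. Coefficients in such a basis are written $\xi_i$ and $\pi_{ij}$, and we put
\[
P=\spa{e_1,e_2},\qquad K=\spa{e_4,e_5},\qquad M=\spa{e_3,e_4,e_5},\qquad U=\spa{e_2,e_3,e_4,e_5}.
\]
In $\n_\ve$, a bivector $\pi$ is a cycle if and only if $\pi_{12}=\ve_1\pi_{13}=\ve_2\pi_{23}+\ve_3\pi_{14}=0$. Moreover,
\begin{equation}\label{eq:bd}
\begin{aligned}
\partial e_{123}&=\ve_1e_{24}-\ve_2e_{15},&\quad \partial e_{124}&=e_{34}+\ve_3e_{25},&\quad \partial e_{125}&=e_{35},\\
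\partial e_{134}&=\ve_3e_{35},& \partial e_{135}&=\ve_1e_{45},& \partial e_{234}&=-\ve_2e_{45},
\end{aligned}
\end{equation}
and the other $\partial e_{ijk}$ vanish.

\begin{proposition}\label{exceptional}
An exceptional Lie algebra admits no half-flat $\SU(3)$-structure.
\end{proposition}

\begin{proof}
Here $\n$ is $\n_{100}$ or $\n_{110}$, with centre $K$, and $M=K+[\n,\n]$. The eigenvalue of $D$ on $M/K$ is its trace on $\n/M$, which is zero. So $t=0$ and $A=D$.

Suppose that \eqref{eq:hf} holds. Since $D\xi\in M$ and $D$ is invertible on $\n/M$, we have $\xi\in M$. Thus $\partial\pi''=D\xi\in K$, and $\pi_{12}=\pi''_{12}=0$. We claim that $\pi'_{12}\neq0$. Otherwise, $f_1+if_2$ and $f_3+if_4$ are congruent modulo $M$ to complex multiples $\lambda(x+iy)$ and $\mu(x+iy)$ of one vector. Then $\pi''$ projects to $(|\lambda|^2+|\mu|^2)\,x\wedge y$ in $\Lambda^2(\n/M)$. This is non-zero because $V$ maps onto $\n/M$, contradicting $\pi''_{12}=0$.

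Let $\bar\pi$ and $\beta\neq0$ be the classes of $\pi$ and $\partial e_{123}$ in $(\n\wedge M)/\Lambda^2M=(\n/M)\otimes M$. By \eqref{eq:hf} and \eqref{eq:bd},
\[
D\bar\pi=-\xi_3\pi'_{12}\,\beta,\qquad D\beta=0 .
\]
On each of $\n/M$ and $M$ the eigenvalues of $D$ are distinct, so $D$ is semisimple on the tensor product. Therefore $\xi_3=0$ and $D\bar\pi=0$. The first equation says that $\xi\in K$. The second gives $\pi\in\n\wedge K$, since $D$ is invertible on $(\n/M)\otimes(M/K)$. But then the support $V$ contains $K$, and hence $\xi$, which is impossible.
\end{proof}

\subsection{A sufficient condition}
\begin{lemma}\label{complete}
Let $\pi,\pi'\in\Lambda^2V$ satisfy $\pi^2=\pi'^2\neq0$ and $\pi\wedge\pi'=0$. Then $V$ has a complex structure $J$ such that, for every complex basis $v,w$, the bivector $\pi+i\pi'$ is a complex multiple of $(v+iJv)\wedge(w+iJw)$ and the triple $(\pi,\pi',v\wedge Jv+w\wedge Jw)$ is positive.
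\end{lemma}

\begin{proof}
The bivector $\pi+i\pi'$ has square zero, and its product with its conjugate is non-zero. So it equals $(f_1+if_2)\wedge(f_3+if_4)$ for a basis of $V$. Put $Jf_1=f_2$ and $Jf_3=f_4$. The first assertion is clear. The factor can be made positive by rotating $v$ in its complex line, which does not change $v\wedge Jv$.
\end{proof}

\begin{proposition}\label{construction}
Let $\pi$ be a cycle with $\pi^2\ne0$ and support $V$, and let $\xi\in\n\setminus V$. Suppose that $\sigma,\tau\in\Lambda^2V$ satisfy the following conditions.
\begin{enumerate}[\rm(a)]
\item $A\pi=\partial(\xi\wedge\sigma)$ and $A\xi\in[V,V]$.
\item $\partial\tau$, $\partial(\xi\wedge\tau)$ and $\pi\wedge\tau$ vanish, and either $\tau^2=\pi^2$ or $\tau^2=0\neq\sigma\wedge\tau$.
\item Either $[V,V]=0$, or $\partial\sigma\neq0$ and $[Z,V]=0$ for some plane $Z\subset V$.
\end{enumerate}
Then $\g$ admits a half-flat $\SU(3)$-structure.
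\end{proposition}

\begin{proof}
By \eqref{eq:boundary}, the hypotheses persist when $(X,\sigma)$ is replaced by $(X+c\xi,\sigma+c\pi)$. So we may assume that $\sigma\wedge\pi=0$. By (b), there are $r\in\bR$ and $k>0$ with $(\sigma+r\tau)^2=k^2\pi^2$. Replace $X$ by $X/k$ and put $\pi'=-(\sigma+r\tau)/k$. Then the first two equations of \eqref{eq:hf} hold and Lemma \ref{complete} applies. If $[V,V]=0$, the third equation holds for every $\pi''$.

Otherwise $\partial\pi'\neq0$. The plane $Z$ is not $J$-invariant, since this would imply $\pi'\in Z\wedge V$. Thus a real basis $v,w$ of $Z$ is a complex basis of $V$, and $[Jv,Jw]$ spans $[V,V]$. For $\mu\in\bR$, the complex basis $v,\,w+\mu Jv$ yields a positive triple with $\partial\pi''=\mu[Jv,Jw]$. For a suitable $\mu$ this is $A\xi$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Propositions \ref{reduction} and \ref{exceptional} show that (i) implies (ii).

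\subsection{From an admissible pair to the table}
Assume (ii), and let $(\pi,\xi)$ be admissible. The semisimple part $S$ of $D$ is a non-zero derivation, and $D=S$ if the eigenvalues are distinct. Since $S$ induces the semisimple part of $D$ on homology, the pair is also admissible for $S$, and $(D-S)\pi$ is a boundary. We use two observations.

\begin{enumerate}
\item[(W)] Let $S=\diag(w_1,\dots,w_5)$ in a standard basis. If $\xi_m\neq0$ and $e_m\notin[\n,\n]$, then $w_m=t$. If $\pi_{ij}\neq0$ and $e_{ij}$ occurs in no boundary, then $w_i+w_j=t$. Moreover, $\pi_{ij}\pi_{kl}\xi_m\neq0$ for some five distinct indices.
\item[(R)] Let $\n=\n_\ve$ with $\ve_2=0$, so that $U$ is Abelian, and let $\xi\notin U$. Then $A\xi\in[\n,\n]=[U,\xi]$. After adding an element of $U$ to $X$ and taking a multiple of $\xi$ as $e_1$, we have $De_1=te_1$.
\end{enumerate}

For $\ve\in\{001,100,101\}$, the ideal $U$ is the only Abelian hyperplane and hence $D$-invariant. So $\xi\notin U$ leads to row 2 by (R). For these three nilradicals we may therefore assume that $\xi\in U$, and consequently that $\pi\notin\Lambda^2U$.

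For $\ve\in\{100,101,011,111\}$, there is always a standard basis of eigenvectors of $S$. Indeed, $M$ is a characteristic ideal. So is the hyperplane $U$ if $\ve\neq011$, and the centraliser $\bR e_1+M$ of $[\n,\n]$ if $\ve=011$. Choose eigenvectors $e_1,e_2$ adapted to this flag and generate further basis vectors by brackets. For $\ve=100$, complete the basis by a central eigenvector $e_5$. For $\ve=011$, complete it by a suitably scaled eigenvector $e_4\in M\cap\ker\ad e_2$. For $\ve=111$, scale $e_2$ so that $[e_2,e_3]=[e_1,e_4]$.

\case{Nilradical $\bR^5$}
Applying $D$ to $\pi^2\wedge\xi$ gives $t=3t$. So $D$ annihilates $\xi$ and $\pi$, and preserves the support of $\pi$. Then $\bR\xi$ is a direct summand of $\g$, which is excluded.

\case{Nilradical $\n_{111}$}
The brackets force $S$ to be a multiple of $\diag(1,2,3,4,5)$. This is row 11.

\case{Nilradical $\n_{110}$}
After subtracting multiples of $\ad e_1$ and $\ad e_2$, we have $DP\subset P\oplus K$. Then $D$ has the form in row 5. If $p=0$, the trace-free matrix $B$ is invertible, because $D$ is not nilpotent. In that case $\g$ would be exceptional.

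\case{Nilradical $\n_{101}$}
Here $S=\diag(s,b,s+b,2s+b,3s+b)$ and $t=7s+4b$. A cycle outside $\Lambda^2U$ has $\pi_{15}\neq0$, so $4s+b=t$ and $b=-s$. The nilpotent derivation $D-S$ commutes with $S$. It therefore annihilates $e_2$ and maps $e_1$ into $\bR e_4$, and so is a multiple of $\ad e_3$. This is row 9.

\case{Nilradical $\n_{011}$}
Here $S=\diag(s,b,s+b,2b,s+2b)$ and $t=3s+6b$. If $\pi_{14}$, $\pi_{24}$, $\xi_1$ or $\xi_2$ is non-zero, then (W) gives $s=-2b$, $-b$, $-3b$ or $-\frac53b$, respectively. The eigenvalues are distinct unless $s=-b$. In that case $D-S$ annihilates $e_1,e_4$ and maps $e_2$ into $\bR e_5$, so it is a multiple of $\ad e_3$. We obtain rows 7, 10, 15 and 16.

If all four coefficients vanish, so does $\pi_{23}=-\pi_{14}$, and the only product left in (W) is $\pi_{13}\pi_{25}\xi_4$. It gives $2s+b=2b=t$, which forces $S=0$.

\case{Nilradical $\n_{001}$}
We have $\pi\in e_1\wedge k+\Lambda^2U$ with $0\neq k\in[\n,\n]$. All boundaries lie in $\Lambda^2U$, so $k$ is an eigenvector of $S$. Choose an eigenvector $e_1\notin U$ and an $S$-invariant complement of $[\n,\n]$ in $U$. As $\ad e_1$ maps this complement isomorphically onto $[\n,\n]$, we find a standard eigenbasis with $k\in\bR e_5$.

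Then $S=\diag(s,b,s+b,c,s+c)$ and $\pi_{13}=0\neq\pi_{15}$, so that $t=3s+2b+2c=2s+c$. One of $\pi_{24}\xi_3$, $\pi_{34}\xi_2$, $\pi_{23}\xi_4$ is non-zero. Hence
\begin{equation}\label{eq:three}
b+c=t,\qquad\text{or}\qquad b=t,\qquad\text{or}\qquad s+2b=c=t .
\end{equation}
Accordingly, $(s,b,c)$ is a multiple of $(1,2,-5)$, a multiple of $(3,1,-5)$, or zero. The eigenvalues are distinct in the first two cases, which are rows 8 and 13.

\case{Nilradical $\n_{100}$}
Here $S=\diag(s,b,s+b,2s+b,c)$ and $t=4s+3b+c$.

Suppose first that $\pi_{15}\neq0$. Then $s+c=t$, so $b=-s$. Subtracting multiples of $\ad e_1$ and $\ad e_2$ from $D-S$, we obtain a derivation $N$ with
\[
Ne_1\in\delta_1e_2+K,\qquad Ne_2\in K,\qquad Ne_3=Ne_4=0,\qquad Ne_5=\delta_2e_4 .
\]
The boundary $N\pi$ has coefficients $\delta_1\pi_{15}$ at $e_{25}$ and $\delta_2\pi_{15}$ at $e_{14}$, so $\delta_1=\delta_2=0$. This is row 4, where $s+c\neq0$ because $\g$ is not exceptional.

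If $\pi_{15}=0$, then $\pi_{14}\neq0$ and $t=3s+b$. One of $\pi_{25}\xi_3$, $\pi_{35}\xi_2$, $\pi_{23}\xi_5$ is non-zero, which gives \eqref{eq:three} again. Now $(s,b,c)$ is a multiple of $(1,-2,3)$, a multiple of $(0,1,-2)$, or zero. In the first case $D=S$ belongs to row 2. In the second, $D-S$ annihilates $e_1,e_5$ and maps $e_2$ into $\spa{e_3,e_4}$. Subtracting a multiple of $\ad e_1$ gives row 14.

\case{Nilradical $\h_5$}
Let $De_3=pe_3$. The bracket makes $W=\n/\bR e_3$ a symplectic space, and $D-\frac p2\in\mathfrak{sp}(W)$. So $t=3p$. The boundaries form the space $e_3\wedge\n$. The image $\bar\pi\in\Lambda^2W$ of $\pi$ is therefore non-zero and primitive, with $D\bar\pi=3p\bar\pi$.

If $\bar\pi^2\neq0$, applying $D$ to it gives $2p=6p$, so $p=0$. The group $\mathrm{Sp}(W)$ acts on the primitive bivectors as $\mathrm{SO}_0(2,3)$, with two orbits of non-null lines. These are represented by $e_{12}-e_{45}$ and $e_{14}-e_{25}$. After subtracting an inner derivation, $D$ preserves $P\oplus K$. This is row 6.

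If $\bar\pi^2=0$, then $\bar\pi$ defines an invariant Lagrangian plane $L$ on which $D$ has trace $3p$. The support of $\pi$ contains the preimage of $L$, so $\xi$ gives an eigenvector in $W/L$ with eigenvalue $3p$. The eigenvalues on $L$ and $W/L$ correspond under $\lambda\mapsto p-\lambda$. Hence they are $-2p,5p$ and $3p,-4p$. This is row 12.

\case{Nilradical $\n_{000}$}
The centre is $M$, the cycles form $\n\wedge M$, and the boundaries form $\spa{e_{34},e_{35}}$. We have $De_3=pe_3$, where $p$ is the trace of $D$ on $\n/M$. The image $\bar\pi$ of $\pi$ in $(\n/M)\otimes(M/\bR e_3)$ satisfies $D\bar\pi=t\bar\pi$. We distinguish cases by its rank.

In rank two, a standard basis can be chosen with $\pi=e_{24}-e_{15}$, by absorbing the part of $\pi$ in $\Lambda^2M$ into $e_1$ and $e_2$. Subtract an inner derivation so that $DP\subset P\oplus K$. The coefficients of $e_{13}$ and $e_{23}$ in $A\pi$ vanish, so $DK\subset K$. Thus $D=D(B,B',C)$ in the notation of the appendix. Now $A\pi$ is a boundary in $\Lambda^2(P\oplus K)$, hence zero. This means that $\tr C=0$ and $B'=B+(t-p)I$. Taking the trace of $D$ gives $t=-p$, and we have row 3.

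In rank one, both factors of $\bar\pi$ are eigenvectors. So there is a standard eigenbasis with $\bar\pi=e_2\otimes e_4$. Then $U$ is $D$-invariant and $S=\diag(s,b,s+b,t-b,c)$, where $c=-2s-b$ because the trace is $t$. Suppose that $\xi\in U$. Then $\pi_{13}\neq0$, which gives $c=-t$. Also $\xi_5$ or $\pi_{45}\xi_2$ is non-zero, and either gives $c=t$. Hence $D=S=\diag(s,-2s,-s,2s,0)$, and $\bR e_5$ is a direct summand of $\g$. So $\xi\notin U$, and by (R) we may assume that $De_1=te_1$, with $s=t$. Replacing $e_4$ by $e_4+\pi_{23}e_3$ and $e_2$ by $e_2-\pi_{45}e_5$ makes $\pi$ homologous to $e_{24}+\pi_{13}e_{13}$. As $Ae_{13}\in\bR e_{13}$ and $Ae_{24}\in\Lambda^2U$, the bivector $Ae_{24}$ is a boundary. Thus $De_4$ has no $e_3$-component and $De_2$ has no $e_5$-component. Subtracting a multiple of $\ad e_1$ gives row 1.

In rank zero, $\pi=x\wedge e_3+\pi_{45}e_{45}$ with $\pi_{45}\neq0$, and $x,\xi$ project to a basis of $\n/M$. By admissibility they are eigenvectors there, with eigenvalues $t-p$ and $t$, and $D$ has trace $t$ on $M/\bR e_3$. Hence $p=2t-p$ and $t=2p+t$, so $p=t=0$. Thus $D$ vanishes on $e_3$ and on $\n/M$. On $M/\bR e_3$ it is trace-free and not nilpotent, hence invertible. The Fitting decomposition of $D$ is therefore $\n=\h_3\oplus\bR^2$, where $\h_3$ is a Heisenberg algebra with $D\h_3\subset\bR e_3$. So $D|_{\h_3}$ is inner and $\h_3$ is a direct summand of $\g$, which is excluded.

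This proves that (ii) implies (iii).

\subsection{Existence}
It remains to show that every row of Table \ref{list} satisfies (i).

\case{Row 1}
Take $\xi=e_1$, $\pi=e_{24}+e_{35}$, $\sigma=\delta_3e_{24}-2se_{25}$ and $\tau=e_{23}-e_{45}$. The support $U$ is Abelian, $A\xi=0$ and $\tau^2=\pi^2$. So Proposition \ref{construction} applies.

\case{Row 2}
Put $\xi=e_1$ and $N=\ad e_1$. Then $A\xi=0$ and $AN=ND$, and $\partial(\xi\wedge\theta)=N\theta$ for $\theta\in\Lambda^2U$. There is a decomposable $\tau\in\Lambda^2U$ with $N\tau=0\neq D\tau$. To see this, let $s=t$ and $b$ denote eigenvalues as above, and recall that $D$ is not nilpotent.
\begin{itemize}
\item For $\n_{101}$, take $e_{45}$, which has eigenvalue $2s\ne0$.
\item For $\n_{100}$, take $e_{34}$ or $e_{45}$. Their eigenvalues $3s+2b$ and $-s-2b$ do not both vanish.
\item For $\n_{001}$, take $e_{35}$ if its eigenvalue $s$ is non-zero. If $s=0$, take $y\wedge Ny$ for some $y\in U$ with $Dy\notin[\n,\n]$.
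\end{itemize}
For $\theta\in\Lambda^2U$, put $\pi=N\theta$ and $\sigma=D\theta$. Then $A\pi=\partial(\xi\wedge\sigma)$. Since $N$ and $D$ are trace-free on $U$,
\[
\pi\wedge\tau=-\theta\wedge N\tau=0,\qquad \sigma\wedge\tau=-\theta\wedge D\tau .
\]
The space $N\Lambda^2U$ contains $e_{34}+e_{25}$ or $e_{24}+e_{35}$. So $\pi^2$ and $\sigma\wedge\tau$ are both non-zero for generic $\theta$, and Proposition \ref{construction} applies with $V=U$.

\case{Rows 3--5}
Take $\xi=e_3$, $\pi=e_{24}-e_{15}$, $\tau=e_{14}+e_{25}$ and $Z=K$, so that $\tau^2=\pi^2$. In row 3 we have $A\pi=0$ and take $\sigma=e_{12}$. In rows 4 and 5,
\[
A\pi=(2p-t)\,\partial e_{123}-(\tr C)\,e_{45},\qquad 2p-t\neq0,
\]
and we take $\sigma=(2p-t)e_{12}+(\tr C)e_{15}$. Proposition \ref{construction} applies in each case.

\case{Rows 6 and 7}
Here $t=0$. For the two cases of row 6 and for row 7, respectively, \eqref{eq:hf} is solved by the bases
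\[
(f_1,\dots,f_6)=(e_1,e_4,e_2,e_5,e_3,X),\quad (e_1,e_5,e_4,-e_2,e_3,X),\quad (e_2,e_4,e_3,-e_1,e_5,X-e_3).
\]
All terms of \eqref{eq:hf} vanish, except that in row 7 both sides of the second equation equal $-e_{35}$.

\case{Rows 8--11}
Here $\ve_3=1$. Take $\pi=e_{24}-e_{15}$ and $\pi'=e_{12}-e_{45}$, and divide $D$ by $1$, $3$, $3$, $9$, respectively. Then
\[
A\pi=-\partial e_{123},\qquad Ae_3=\mu e_3,\qquad Ae_5=-ke_5
\]
for some $\mu\in\bR$ and $k>0$. For $\zeta\in\bR$, put $\xi=e_3+\zeta e_5$ and replace $X$ by $X-\zeta e_2$. Since $(\ad e_2)\pi=e_{35}$, we now have
\[
A\pi=-\partial e_{123}-\zeta e_{35}=-\partial(\xi\wedge\pi'),\qquad A\xi=\mu e_3-\zeta(k+\ve_2)e_5 .
\]
In Lemma \ref{complete} we have $Je_1=e_4$ and $Je_2=e_5$. The complex basis $e_1,\,e_2+\mu e_4$ gives $\partial\pi''=\mu e_3+(1+\mu^2)e_5$. So \eqref{eq:hf} holds for $\zeta=-(1+\mu^2)/(k+\ve_2)$.

\case{Rows 12--16}
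Take the data of Table \ref{data}. In each case the support of $\pi$ is a subalgebra isomorphic to $\h_3\oplus\bR$, whose centre serves as $Z$. We have $\partial\sigma\neq0$ and $\tau^2=0\neq\sigma\wedge\tau$. Finally $A\xi=0$, except in row 14, where $A\xi=\delta e_4\in[V,V]$. So Proposition \ref{construction} applies, and the proof of Theorem \ref{main} is complete. \qed

\section*{Appendix}
Table \ref{list} lists the derivations in a standard basis. All parameters are real, and values for which $D$ is nilpotent are excluded. The endomorphism $E_{ij}$ maps $e_j$ to $e_i$ and annihilates the other basis vectors. For $2\times2$ matrices $B,B',C$, we use the block notation
\[
D(B,B',C)=\begin{pmatrix}B&0&0\\0&p&0\\C&0&B'\end{pmatrix}
\quad\text{on }P\oplus\bR e_3\oplus K,\qquad p=\tr B .
\]
Different parameters may give isomorphic Lie algebras. The existence proof does not assume indecomposability, so no values have to be removed on that account.

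Table \ref{data} contains the input of Proposition \ref{construction} for the last five rows, with $u=e_1+e_5$ and $v=e_1+e_2$.

The labels of \cite{FS2} play no part in the proof, and we have not translated all of them. The following examples show how the notations correspond. The families $A_{6,13}^{a,-(2a+1),3a+1}$ and $A_{6,13}^{a,-(2a+1),3a+2}$ consist of diagonal members of rows 1 and 3, with eigenvalues $a$ and $-(2a+1)$ on $P$. The Lie algebras $A_{6,54}^{2,1}$, $A_{6,70}^{\alpha,\alpha/2}$ and $A_{6,71}^{-3/2}$, whose brackets are given in \cite[Theorem 1.2]{FMOU}, belong to row 2.

\begin{table}[ht]
\caption{The half-flat Lie algebras $\n\rtimes_D\bR$}\label{list}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{rll}
\hline
Row & $\n$ & $D$\\ \hline
1 & $\n_{000}$ & $\diag(s,b,s+b,s-b,-2s-b)+\delta_1E_{42}+\delta_2E_{35}+\delta_3E_{45}$\\
2 & $\n_{001},\n_{100},\n_{101}$ & any derivation with $De_1\in\bR e_1$ and $\tr D|_U=0$\\
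3 & $\n_{000}$ & $D(B,B-2pI,C)$ with $\tr C=0$\\
4 & $\n_{100}$ & $D(\diag(s,-s),\diag(s,c),C)$ with $s+c\neq0$\\
5 & $\n_{110}$ & $D(B,B+pI,C)$ with $p\neq0$\\
6 & $\h_5$ & any derivation which preserves $P\oplus K$, annihilates $e_3$,\\
  & & and annihilates $e_{12}-e_{45}$ or $e_{14}-e_{25}$\\
7 & $\n_{011}$ & $\diag(-2,1,-1,2,0)$\\
8 & $\n_{001}$ & $\diag(1,2,3,-5,-4)$\\
9 & $\n_{101}$ & $\diag(1,-1,0,1,2)$\\
10 & $\n_{011}$ & $\diag(-1,1,0,2,1)$\\
11 & $\n_{111}$ & $\diag(1,2,3,4,5)$\\
12 & $\h_5$ & $\diag(3,-2,1,5,-4)$\\
13 & $\n_{001}$ & $\diag(3,1,4,-5,-2)$\\
14 & $\n_{100}$ & $\diag(0,1,1,1,-2)+\delta E_{42}$\\
15 & $\n_{011}$ & $\diag(-3,1,-2,2,-1)$\\
16 & $\n_{011}$ & $\diag(-5,3,-2,6,1)$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Data for rows 12--16}\label{data}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{rlllll}
\hline
Row & $\xi$ & $\pi$ & $\sigma$ & $\tau$ & $A\pi=\partial(\xi\wedge\sigma)$\\ \hline
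12 & $e_1$ & $e_{24}+e_3\wedge u$ & $(e_4-6e_2)\wedge u$ & $e_{34}$ & $-e_{13}-6e_{35}$\\
13 & $e_2$ & $e_{34}+v\wedge e_5$ & $2v\wedge e_4$ & $e_{35}$ & $-2(e_{34}+e_{25})$\\
14 & $e_2$ & $e_{35}+v\wedge e_4$ & $v\wedge(2e_5-e_3)$ & $e_{34}$ & $e_{24}-2e_{35}$\\
15 & $e_1$ & $e_{34}+v\wedge e_5$ & $v\wedge(e_3+3e_4)$ & $e_{35}$ & $3(e_{34}+e_{25})-e_{15}$\\
16 & $e_2$ & $e_{34}+v\wedge e_5$ & $-v\wedge(7e_3+e_4)$ & $e_{35}$ & $e_{34}+e_{25}-7e_{15}$\\ \hline
\end{tabular}
\end{table}

\end{document}
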